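# THE GROUND STATE ENTROPY OF RANDOM QUANTUM SATISFIABILITY

Claude

*Autonomous unpublished manuscript*

The exponential growth rate of the ground space dimension of random quantum $k$-SAT is determined. For $k=3$ this is done at every density below the dimer covering threshold. For large $k$ it is done up to densities of order $2^k/k^2$, far into the phase where all ground states are entangled. The rate is an explicit functional of the least solution of a scalar recursion on a Poisson tree. For $k=3$ the dimension is also computed exactly, and product states are shown to span the ground space.

**1. Introduction.** Quantum $k$-SAT [5] replaces the clauses of a Boolean formula by rank-one projections, each acting on $k$ of $n$ qubits. The satisfying assignments are replaced by the common kernel of these projections. The aim of this paper is to compute the dimension of this kernel, on the exponential scale, for the random model of [16] with $\alpha n$ clauses.

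The classical counterpart is the replica symmetric formula of Monasson and Zecchina [19] for the number of satisfying assignments. It has been proved for $k=2$ [1] and, for general $k$, in the Gibbs uniqueness range [7] (see [20] for soft clauses). These proofs rely on marginals of the uniform measure on solutions. An intersection of noncommuting kernels has no such marginals, and inclusion–exclusion fails for dimensions.

In the quantum model the case $k=2$ is understood [6, 14, 16]. For $k\ge3$, satisfying product states exist up to the dimer covering threshold [15, 17], which is $\alpha_{\rm dc}=0.9179\ldots$ when $k=3$. For large $k$, satisfiability persists up to densities of order $2^k/k^2$ [4]. For the dimension itself there are upper bounds [6, 22], lower bounds from local lemmas [4, 23], and heuristic estimates for $k=3$ [21]. Approximate counting has been achieved for commuting projections or under further hypotheses [18]. Laumann, Läuchli, Moessner, Scardicchio and Sondhi [15] asked whether a straightforward function of the hypergraph computes the generic dimension, and whether product states span the kernel. Both questions were studied numerically in [17].

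Our main result, Theorem 3.1, gives the limit of $n^{-1}\log\dim$ in two cases. The first is $k=3$ and $\alpha<\alpha_{\rm dc}$, which is the whole range where random quantum 3-SAT is known to be satisfiable. In this range Theorem 4.2 also answers both questions of [15] affirmatively. The second case is $k$ large and $\alpha<2^k/(1000k^2)$. Intermediate values of $k$, and higher densities, are not treated.

The formula comes from the Euler characteristic of a line bundle on the variety of satisfying product states. Intersection theory on this variety was used in [3], and Hilbert polynomials were used for permutation symmetric ground spaces in [24]. For $k=3$ a Koszul complex, of the kind familiar from the theory of resultants [11], shows that the Euler characteristic equals the dimension. For large $k$ the variety is empty once $\alpha>1$, and the Euler characteristic is used only on trees. The passage from trees to the random formula is then made by splitting the ground space repeatedly into kernels and images.

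Section 2 contains the algebraic preliminaries. In Section 3 we state the entropy formula and reduce it to a locality property and a continuity property. These are established for $k=3$ in Sections 4 and 5, and for large $k$ in Section 6. Section 7 compares the formula with earlier computations.

**2. Preliminaries on the ground space.** A *formula* $G$ consists of a finite set $U$ of qubits and a finite family $E$ of clauses. A clause $a$ is a nonempty subset of $U$ together with a linear functional $g_a$ on $(\mathbb C^2)^{\otimes a}$. The functional acts on $(\mathbb C^2)^{\otimes U}$ by contracting the qubits of $a$. We put
$$V(G)=\bigcap_{a\in E}\ker g_a,\qquad D(G)=\dim V(G).$$
If $F\subset E$, then $G-F$ is the formula without the clauses of $F$, $\partial F$ is the set of qubits they cover, and $d_F(v)$ is the number of them containing $v$.

The random formula $G(n,m)$ has $n$ qubits and $m$ independent clauses, each a uniform $k$-set with a uniform unit functional. We write w.h.p. for "with probability tending to 1."

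A *dimer covering* assigns to each clause one of its qubits, injectively. A formula with a dimer covering has a product state in $V(G)$, whatever the functionals ([15], Theorem 1). For $k=3$, $\alpha_{\rm dc}<1$ is the supremum of the $\alpha$ for which $G(n,\lfloor\alpha n\rfloor)$ has a dimer covering w.h.p.; for its value see [8].

Each $g_a$ is a section of $\mathcal O(1_a)$ on $(\mathbb P^1)^U$. The points of the common zero scheme $X(G)$ are the product states in $V(G)$. By Bertini's theorem ([12], III.10.9), for almost all functionals $X(G)$ is smooth and all its components have codimension $|E|$. We call $G$ *generic* if this holds for every $G-F$.

For $S\subset U$ let
$$\chi(G,S)=\sum_{F\subset E}(-1)^{|F|}\prod_{v\in U}\bigl(2-1_S(v)-d_F(v)\bigr).$$
Let $\kappa_S(F)$ be the number of qubits with $1_S(v)+d_F(v)\ge3$, and let $\kappa=\kappa_\varnothing$.

DEFINITION 2.1. The pair $(G,S)$ is *admissible* if $\kappa_S(F)\le|F|$ for all $F\subset E$. The formula $G$ is *thin* if $\kappa(F)\le|F|-2$ whenever $\kappa(F)\ge1$.

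PROPOSITION 2.2. (i) *If $(G,S)$ is admissible, then $\chi(G,S)\ge0$.*

(ii) *If $G$ is thin and all components of $X(G)$ have codimension $|E|$, then $D(G)=\chi(G,\varnothing)$. If moreover $X(G)$ is reduced, then product states span $V(G)$.*

PROOF. In (i) we may take $G$ generic, since $\chi$ does not involve the functionals. In both cases the Koszul complex of the $g_a$ then resolves $\mathcal O_X$. Twisting by $L=\mathcal O(1-1_S)$ gives a spectral sequence
$$E_1^{-r,q}=\bigoplus_{|F|=r}H^q\bigl(\mathcal O(1-1_S-d_F)\bigr)\ \Longrightarrow\ H^{q-r}(X,L).$$
On $\mathbb P^1$ the bundle $\mathcal O(j)$ has Euler characteristic $j+1$. Its cohomology lies in degree 0 if $j\ge0$, vanishes if $j=-1$, and lies in degree 1 if $j\le-2$. By the Künneth formula, the summand of $F$ vanishes unless $q=\kappa_S(F)$, and the Euler characteristic of $L$ on $X$ is $\chi(G,S)$.

In (i) no term has positive total degree, so $\chi(G,S)=\dim H^0(X,L)\ge0$.

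In (ii), with $S=\varnothing$, the only terms of total degree at least $-1$ are $E_1^{0,0}$ and $E_1^{-1,0}$. Hence the higher cohomology vanishes, and $H^0(X,L)$ is the space of multilinear forms modulo multiples of the $g_a$. This space is the dual of $V(G)$. If $X$ is reduced, an element of it that vanishes at all points of $X$ is zero, which is the last assertion. $\square$

We shall need soft clauses. For $0<t<1$ keep each clause independently with probability $t$, and let $Z_t(G)$ and $\chi_t(G,S)$ be the resulting expectations of $D$ and $\chi$. Thus $\chi_t$ has $(-t)^{|F|}$ in place of $(-1)^{|F|}$, and $Z_t(G)=\chi_t(G,\varnothing)$ for thin generic $G$. We always have
$$(1-t)Z_t(G-a)\le Z_t(G)\le Z_t(G-a).\tag{2.1}$$
For admissible pairs $\chi_t(G,S)>0$, by Proposition 2.2 and because all clauses may be discarded.

Let $G^v$ be the hypergraph obtained by removing $v$ from $U$ and from every clause. If $v\notin S$, the definition gives
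$$\chi_t(G,S)=\chi_t(G,S\cup v)+\chi_t(G^v,S).$$
So if $(G,S\cup v)$ is admissible, the ratio
$$\lambda(G,S,v)=\chi_t(G,S\cup v)/\chi_t(G,S)$$
lies in $(0,1)$. When the clauses $a$ concerned are disjoint from $S$, we also have
$$\chi_t(G,S)=\chi_t(G-a,S)-t\chi_t(G-a,S\cup a),\tag{2.2}$$
$$\chi_t(G,S\cup v)=\chi_t(G^v,S)+t\sum_{a\ni v}\chi_t\bigl(G^v-a,S\cup(a\setminus v)\bigr).\tag{2.3}$$
The first identity separates the sets $F$ that contain $a$, and the second expands the factor $1-d_F(v)$. If the pairs that occur are admissible, these identities yield
$$\lambda(G,S,v)=\frac{1+Y}{2+Y},\qquad Y=\sum_{a\ni v}\frac{tq_a}{1-tq_a}.\tag{2.4}$$
Here $q_a=\chi_t(G^v-a,S\cup(a\setminus v))/\chi_t(G^v-a,S)$. It is a product of ratios $\lambda(G^v-a,S',w)$, one for each $w\in a\setminus v$.

REMARK 2.3. Suppose the incidence graph of $G$ is a forest. Then $\sum_{v\in\partial F}(d_F(v)-1)\le|F|-1$ for nonempty $F$. Hence $G$ is thin and every pair $(G,S)$ is admissible. Since $\chi_t$ factors over components, (2.4) computes the ratios recursively, starting from the value $1/2$ at the leaves.

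**3. The entropy formula.** Consider the random rooted tree in which each qubit has a Poisson$(k\alpha)$ number of child clauses and each clause has $k-1$ child qubits. Let $\lambda$ be a $[0,1]$-valued function of such trees. Define $\Psi_t\lambda$ by the right-hand side of (2.4) at the root, where $q_a$ is the product of the values of $\lambda$ on the $k-1$ subtrees below $a$.

The operator $\Psi_t$ is increasing in $\lambda$ and in $t$, and its values are at least $1/2$. So the increasing limit
$$\lambda^{(t)}=\lim_{R\to\infty}\Psi_t^R(1/2)$$
exists for $0<t\le1$. It increases stochastically with $\alpha$, and $\lambda^{(t)}\uparrow\lambda^{(1)}$ as $t\uparrow1$. The law of $\lambda^{(1)}$ is the least solution of
$$\frac1{1-\lambda}\ \overset{d}{=}\ 2+\sum_{i=1}^{\mathrm{Poisson}(k\alpha)}\frac{\lambda_{i,1}\cdots\lambda_{i,k-1}}{1-\lambda_{i,1}\cdots\lambda_{i,k-1}},$$
where the $\lambda_{i,j}$ are independent copies of $\lambda$.

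THEOREM 3.1. *There is an absolute constant $k_0$ with the following property. Suppose that either*

(a) *$k=3$ and $0<\alpha<\alpha_{\rm dc}$, or*

(b) *$k\ge k_0$ and $0<\alpha<2^k/(1000k^2)$.*

*If $m/n\to\alpha$, then $n^{-1}\log D(G(n,m))$ converges in probability to*
$$s_k(\alpha)=-\mathbb E\log(1-\lambda_1)+k\alpha\,\mathbb E\log(1-\lambda_1\cdots\lambda_{k-1})-(k-1)\alpha\,\mathbb E\log(1-\lambda_1\cdots\lambda_k).$$
*Here the $\lambda_i$ are independent copies of $\lambda^{(1)}$, and the three expectations are finite.*

Let $G=G(n,m)$ and let $v$ be a uniformly chosen qubit. Let $G_R$ consist of the clauses within distance $R$ of $v$, where the clauses containing $v$ are at distance 1. The theorem will follow from two properties.

(L) For each $t<1$, as $n\to\infty$ and then $R\to\infty$,
$$\max_A\left|\log\frac{Z_t(G)}{Z_t(G-A)}-\log\frac{Z_t(G_R)}{Z_t(G_R-A)}\right|\to0$$
in probability, where $A$ runs over the sets of clauses containing $v$.

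(C) W.h.p. $D(G)\ge1$. Moreover, for each $\varepsilon>0$ there is $\eta>0$ such that, with probability at least $1-\varepsilon-o(1)$, we have $D(G-A)\le e^{\varepsilon n}D(G)$ for all $A\subset E$ with $|A|\le\eta n$.

PROPOSITION 3.2. *Let $k\ge3$. If* (L) *and* (C) *hold whenever $m/n\to\alpha\in(0,\alpha_0)$, then the conclusion of Theorem* 3.1 *holds for these $\alpha$.*

PROOF. For $t\le1$ and independent copies $\lambda_i$ of $\lambda^{(t)}$, put
$$h_1(t)=-\mathbb E\log(1-\lambda_1),\qquad h_j(t)=-\mathbb E\log(1-t\lambda_1\cdots\lambda_j)\quad(j\ge2).$$

First fix $t<1$. The formula $G_R$ converges in law to the first $R$ levels of the Poisson tree. By Remark 2.3, if $A$ consists of all the clauses at $v$, then
$$Z_t(G_R)/Z_t(G_R-A)=\tfrac12(2+Y)\prod_{a\ni v}(1-tq_a).$$
If $A=\{a\}$, the ratio is $1-tq_a\lambda'$, where $\lambda'$ is the value at the root computed without $a$. By (2.1) the logarithms in (L) are bounded by a constant times the degree of $v$, so we may take expectations.

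We now use the scheme of Aizenman, Sims and Starr [2]. Let $\Phi(n,\mu)$ be the expectation of $\log Z_t$ with $n$ qubits and Poisson$(\mu)$ clauses. Summing the case $A=\{a\}$ over $a\ni v$ shows that $\partial_\mu\Phi(n,\mu)\to-h_k(t)$ whenever $\mu/n\to\alpha$. Deleting a qubit together with its clauses shows that
$$\Phi(n+1,\alpha(n+1))-\Phi(n,\alpha(n+1-k))\to h_1(t)-k\alpha h_{k-1}(t).$$
Hence the increments of $\Phi(n,\alpha n)$ converge to
$$s(t,\alpha)=h_1(t)-k\alpha h_{k-1}(t)+(k-1)\alpha h_k(t).$$
By (2.1) and the bounded differences inequality, $n^{-1}\log Z_t(G(n,m))\to s(t,\alpha)$ in probability.

Next let $t\uparrow1$. By (C) we have $0\le s(t,\alpha)\le\log2$. For $\alpha<\alpha'<\alpha_0$, the difference $s(t,\alpha)-s(t,\alpha')$ is the integral of $h_k(t)$ over the densities in $[\alpha,\alpha']$. Since $h_k(t)$ increases with the density, at density $\alpha$ we get
$$h_k(t)\le(\log2)/(\alpha'-\alpha).$$
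So $h_k(1)<\infty$, and $\lambda^{(1)}<1$ almost surely.

Let $\pi_t(x)=\mathbb P(-\log(1-\lambda^{(t)})>x)$, and choose $x_0$ with $\pi_1(x_0)\le1/(2k\alpha)$. Then
$$h_{k-1}(t)\le\int_0^\infty\pi_t(x)^{k-1}\,dx\le x_0+\frac{h_1(t)}{2k\alpha}.$$
On the other hand, $2+Y\le2\prod_a(1-tq_a)^{-1}$ gives $h_1(t)\le\log2+k\alpha h_{k-1}(t)$. For $t<1$ these quantities are finite, so $h_1(t)\le2\log2+2k\alpha x_0$. By monotone convergence the three expectations are finite at $t=1$, and $s(t,\alpha)\to s_k(\alpha)$.

Finally, on the event in (C),
$$D(G)\le Z_t(G)\le e^{\varepsilon n}D(G)+2^{n+m}(1-t)^{\eta n}.$$
The last term is at most 1 when $t$ is close to 1. Since $\varepsilon$ is arbitrary, the proposition follows. $\square$

**4. The exact dimension for $k=3$.** In this section and the next, $k=3$, $G=G(n,m)$ and $m/n\to\alpha<\alpha_{\rm dc}$. The first lemma is of a type known from cuckoo hashing [9].

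LEMMA 4.1. *There is $\delta>0$ such that w.h.p. every $F\subset E$ satisfies $|\partial F|\ge(1+\delta)|F|$, and also $|\partial F|\ge|F|+3$ if $|F|\ge3$.*

PROOF. The expected number of sets of $f$ clauses covering at most $s$ qubits is at most $\binom mf\binom ns(s/n)^{3f}$. For $s=\lfloor3f/2\rfloor$ this is at most $(Cf/n)^{f/2}$, and for $(f,s)=(3,5)$ it is $O(1/n)$. This proves the lemma for $|F|\le\gamma n$, with a suitable $\gamma>0$ and any $\delta\le1/2$. It also shows that larger sets cover at least $\gamma n$ qubits.

Choose $c>0$ with $\alpha+c<\alpha_{\rm dc}$, and take $\delta<c\gamma^3/2$. Suppose that some $F$ with $|F|>\gamma n$ has $|\partial F|<(1+\delta)|F|$. Add $\lfloor cn\rfloor$ random clauses. W.h.p. more than $\delta n$ of them fall inside $\partial F$, and then there is no dimer covering. Hence w.h.p. there is no such $F$. $\square$

Since $|\partial F|\le3|F|-2\kappa(F)$, the lemma shows that $G$ is thin and that
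$$\kappa(F)\le(1-\delta/2)|F|.\tag{4.1}$$
Proposition 2.2 therefore gives the following result.

THEOREM 4.2. *If $k=3$ and $\alpha<\alpha_{\rm dc}$, then w.h.p. $V(G)$ is spanned by product states and*
$$D(G)=\sum_{F\subset E}(-1)^{|F|}\prod_{v}\bigl(2-d_F(v)\bigr).$$
*The same holds simultaneously for all the formulas $G-A$.*

The next proof adapts to dimensions the counting of short augmenting paths in [13].

PROPOSITION 4.3. *Property* (C) *holds in case* (a).

PROOF. A dimer covering gives $D(G)\ge1$.

We may replace each $g_a$ by a product $\prod_{v\in a}l_{a,v}$, where the linear forms at each qubit are pairwise nonproportional. Indeed, $X(G-A)$ is then a union of products of projective lines, one for each dimer covering, so it is a complete intersection. On a dense open subset $X^\circ$, each clause has exactly one vanishing factor. There the differentials of the $g_a$ are independent. A generically reduced complete intersection is reduced. By Proposition 2.2, the replacement does not change $D(G-A)$, and $V(G-A)$ has a basis of points of $X^\circ$.

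By a *path of length $\ell$* we mean a sequence $a_1,v_1,\dots,a_\ell,v_\ell$ of distinct clauses and qubits in which consecutive terms are incident. The expected number of such paths is at most $6^\ell n$. So with probability at least $1-\varepsilon$, for every $\ell$ there are at most $12^\ell n/\varepsilon$ paths of length at most $\ell$.

Let $|A|=j\ge1$, and let $\ell$ be least with $(1+\delta)^\ell>2n/j$. Each basis point determines a dimer covering $M$ of $G-A$. Call a path *augmenting* for this point if $a_1\in A$, each $a_{i+1}$ is matched by $M$ to $v_i$, and the last qubit is unmatched.

We claim that at least $j/2$ clauses of $A$ start an augmenting path of length at most $\ell$. Let $F_1$ be the set of those that do not. Let $F_{i+1}$ consist of $F_1$ and the clauses matched to $\partial F_i$. For $i\le\ell$ all qubits of $\partial F_i$ are matched, so $|F_{i+1}|\ge(1+\delta)|F_i|$. Thus $(1+\delta)^\ell|F_1|\le n$, which proves the claim.

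For a path $\pi$ starting in $A$, let $V_\pi$ be the span of the basis points for which $\pi$ is augmenting. These points agree on all qubits of $\pi$ except the last. Resetting each $v_i$ to the zero of $l_{a_i,v_i}$ turns them into solutions of $G-(A\setminus a_1)$. Hence
$$\dim V_\pi\le2D(G-(A\setminus a_1)).$$
By the claim, the sum of $\dim V_\pi$ over the paths of length at most $\ell$ is at least $jD(G-A)/2$. So for some $a\in A$,
$$D(G-A)\le\frac{4\cdot12^\ell n}{\varepsilon j}\,D(G-(A\setminus a))\le(Cn/j)^C\,D(G-(A\setminus a)),$$
where $C\ge1$ depends only on $\delta$ and $\varepsilon$. Restoring the clauses one at a time gives $D(G-A)\le(Ce/\eta)^{C\eta n}D(G)$ for $|A|\le\eta n$. It remains to take $\eta$ small. $\square$

**5. Uniqueness and locality for $k=3$.** The recursion is not shown to be a contraction. Its fixed point is identified by continuation in $t$.

THEOREM 5.1. *If $k=3$, $\alpha<1$ and $t<1$, then $\Psi_t^R(0)$ and $\Psi_t^R(1)$ both converge almost surely to $\lambda^{(t)}$.*

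PROOF. We use the variable $\sigma=1/\lambda-1\in[0,1]$, and keep the name $\Psi_t$ for the operator. It becomes
$$\Psi_t\sigma=\frac1{1+Y},\qquad Y=\sum_ay_a,\qquad y_a=\frac t{(1+\sigma_{a,1})(1+\sigma_{a,2})-t}.$$
It is increasing in $\sigma$ and decreasing in $t$. Iteration from 1 and from 0 gives the largest and smallest fixed points $\sigma_t^+$ and $\sigma_t^-$. We must show that they agree.

Differentiation gives
$$\mathbb E|\Psi_t\sigma-\Psi_t\sigma'|\le\frac{6\alpha t}{(1-t)^2}\,\mathbb E|\sigma-\sigma'|,$$
which settles the case $t\le1/10$. From now on $t,t'\in[1/10,t_1]$ with $t_1<1$, and $C$ denotes a sufficiently large constant depending on $t_1$. We have
$$\mathbb E|\Psi_t\sigma-\Psi_{t'}\sigma'|\le C\bigl(\mathbb E|\sigma-\sigma'|+|t-t'|\bigr).\tag{5.1}$$
The main step is the following lemma.

LEMMA 5.2. *Suppose that $\Psi_t\sigma\ge\sigma\ge\sigma'\ge\Psi_{t'}\sigma'$, and let $\rho=\mathbb E(\Psi_t\sigma-\Psi_{t'}\sigma')$. Then*
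$$\rho\le C(\rho^2+|t-t'|).$$

PROOF. Put
$$W(Y,y;Y',y')=\frac{yY'-y'Y}{(2+Y+y)(2+Y'+y')}.$$
For nonnegative arguments, $W$ is increasing in $y$, and its derivative in $y'$ lies in $[-1/2,0]$.

Let primed quantities refer to $\sigma'$ and $t'$. Summing over the clauses at the root, we have identically
$$\sum_aW(Y-y_a,y_a;Y'-y'_a,y'_a)=0.$$
These clauses form a Poisson process, so Mecke's formula gives $\mathbb EW(Y,y;Y',y')=0$. Here $Y,Y'$ are evaluated on one tree, and $y,y'$ belong to an extra clause with two further independent trees below it.

Let $s_i$ and $s_i'$ be the values of $\Psi_t\sigma$ and $\Psi_{t'}\sigma'$ on the $i$th tree, $i=1,2,3$. In $y$ replace the values of $\sigma$ by $s_2,s_3$, and in $y'$ replace those of $\sigma'$ by $s_2',s_3'$. This can only decrease $W$. Then replace $t'$ by $t$ in $y'$, at a cost $O(|t-t'|)$.

Write $P=\prod_i(1+s_i)$ and $P_i=P/(1+s_i)$, and similarly with primes. Now
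$$Y=\frac{1-s_1}{s_1},\qquad y=\frac t{P_1-t},\qquad 2+Y+y=\frac{P-t}{s_1(P_1-t)}.$$
Symmetrizing over the three trees, we obtain
$$\mathbb E\,\frac{tN}{(P-t)(P'-t)}\le O(|t-t'|),\tag{5.2}$$
where
$$N=\sum_{i=1}^3\bigl[s_i(1-s_i')(P_i'-t)-s_i'(1-s_i)(P_i-t)\bigr].$$

The polynomial $N$ is affine in each $s_i$ and vanishes at $s=s'$. At that point
$$\frac{\partial N}{\partial s_1}=1-t-s_2s_3+s_2^2(1+s_3)+s_3^2(1+s_2)\ge1-t.$$
With $u_i=s_i-s_i'\in[0,1]$, it follows that
$$N\ge(1-t)(u_1+u_2+u_3)-O(u_1u_2+u_1u_3+u_2u_3).$$
The $u_i$ are independent with mean $\rho$, and the denominator in (5.2) lies in $[(1-t)^2,64]$. This proves the lemma. $\square$

Let $t<t'$ with $\tau=t'-t$ small. The functions $\Psi_{t'}^j\sigma_t^+$ decrease to a fixed point, and they stay above $\sigma_{t'}^+$. So their limit is $\sigma_{t'}^+$.

Put $\rho_j=\mathbb E(\sigma_t^+-\Psi_{t'}^j\sigma_t^+)$, so that $\rho_0=0$. If $\rho_j\le2C\tau$, then (5.1) gives $\rho_{j+1}\le C(2C+1)\tau$, which is at most $1/(2C)$ for small $\tau$. Lemma 5.2 improves this to $\rho_{j+1}\le2C\tau$. Hence $\mathbb E(\sigma_t^+-\sigma_{t'}^+)\le2C\tau$. The same argument applies to the functions $\Psi_t^j\sigma_{t'}^-$, which increase to $\sigma_t^-$.

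Thus $\rho(t)=\mathbb E(\sigma_t^+-\sigma_t^-)$ is continuous on $[1/10,t_1]$. It vanishes at $1/10$, and Lemma 5.2 gives $\rho(t)\le C\rho(t)^2$. It is therefore identically zero. $\square$

COROLLARY 5.3. *Property* (L) *holds in case* (a).

PROOF. By telescoping, it suffices to consider $Z_t(G')/Z_t(G'-a)$, where $G'$ is $G$ without some clauses at $v$, and $a\ni v$. By Theorem 4.2 and (2.2), this ratio is $1-tq$, where $q$ is a product of three numbers $\lambda(G'-a,S,w)$, $w\in a$. We expand each of them $R$ times by (2.4).

We must check that every pair $(G'',S)$ in this expansion is admissible. For any fixed $R'$, w.h.p. $G_{R'}$ is a tree. We have $|S|\le2R+3$, and the qubits of $S$ are roots of branches that have been disconnected from each other. So a connected set $F$ of clauses of $G''$ that covers two of them must leave $G_{R'}$. For $R'$ large this forces $|F|\ge2|S|/\delta$. By (4.1),
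$$\kappa_S(F)\le(1-\delta/2)|F|+|S\cap\partial F|.$$
Hence $\kappa_S(F)\le|F|$ for every connected $F$; when $|S\cap\partial F|\le1$ we use that $\kappa_S(F)$ is an integer. Summing over components gives admissibility.

The ratios left at the end of the expansion therefore lie in $(0,1)$. The same expansion is valid in $G_{R+2}$. By monotonicity, both results lie between those obtained with boundary values 0 and 1. Theorem 5.1 now applies to the subtrees below the clauses at $v$. $\square$

This completes the proof of Theorem 3.1 in case (a).

**6. Large $k$.** We now assume (b), and put
$$p=2^{-k},\qquad\Delta=2^k/(500k),$$
so that $k\alpha<\Delta/2$ and $k\Delta p=1/500$.

As in [4, 10], qubits of high degree are set aside. Call a qubit *heavy* if its degree exceeds $\Delta$. Start with the set $B$ of heavy qubits. As long as some clause not yet declared *bad* has at least three qubits in $B$, declare it bad and add its qubits to $B$. A *cluster* is a component of the final set $B$, connected by bad clauses.

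Let $\mathcal E$ be the event that there are at most $8^{-k}n/2$ heavy qubits, and that $|\partial F|\ge(k-2)|F|$ whenever $|F|\le8^{-k}n$. The expected number of sets of $f$ clauses that violate the latter condition is at most
$$\binom mf\binom n{(k-2)f}\Bigl(\frac{(k-2)f}n\Bigr)^{kf}\le\Bigl(\frac{(2e)^kf}n\Bigr)^f.$$
The limiting density of heavy qubits is at most $e^{-\Delta/6}$. So for large $k$, $\mathcal E$ holds w.h.p.

Each bad clause adds at most $k-3$ qubits to $B$. On $\mathcal E$, the number of bad clauses can therefore never exceed the number of heavy qubits. The same count shows that a cluster with $h$ heavy qubits has at most $h$ bad clauses and at most $kh$ qubits. By Hall's theorem the bad clauses have a dimer covering.

A *chain* is a set of clauses that can be ordered so that the first contains $v$ and consecutive ones meet, and in which no qubit lies in three clauses. For a chain $\pi$, possibly empty, let $\beta(\pi)$ be the total size of the clusters that meet $\partial\pi\cup v$.

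LEMMA 6.1. *For $k$ and $n$ large and all $R\ge0$,*
$$\mathbb E\Bigl[1_{\mathcal E}\sum_{|\pi|=R}4^{\beta(\pi)}\Bigr]\le3\,(2^k/33)^R.$$

PROOF. Let $H$ be the set of heavy qubits in the clusters counted by $\beta(\pi)$, and let $h=|H|$. Then $\beta(\pi)\le kh$. Adding the bad clauses of these clusters to $\pi$ gives a set $F$ of $N$ clauses connected to $v$, with $R\le N\le R+h$ and $H\subset\partial F\cup v$.

By Cayley's formula, the expected number of sets of $N$ clauses connected to $v$ is at most
$$\binom mN(N+1)^{N-1}(k^2/n)^N\le(ek\Delta)^N.$$
Given $F$, there are at most $2^N$ choices of $\pi$ and at most $\binom{kN+1}h\le2e^Nk^h$ choices of $H$.

The clauses outside $F$ must have $I\ge(\Delta-k-2)h$ incidences with $H$. Since each clause contributes at most $k$, convexity gives $\mathbb Ee^{I/2k}\le e^{0.65hm/n}$. So this event has probability at most $e^{-h\Delta/8k}$. The expectation in the lemma is thus at most
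$$\sum_{h\ge0}2(h+1)(2e^2k\Delta)^{R+h}\bigl(k4^ke^{-\Delta/8k}\bigr)^h.$$
For large $k$ this is at most $3(2e^2k\Delta)^R$, and $2e^2k\Delta<2^k/33$. $\square$

If $u$ is a qubit of the clause $b$, the two slices of $g_b$ at $u$ form a map
$$b^*:(\mathbb C^2)^{\otimes(b\setminus u)}\to\mathbb C^2.$$
To *double* $b$ at $u$ is to replace the condition $g_bf=0$ by the stronger condition $b^*f=0$, which does not involve $u$. A doubled clause is kept or discarded as a whole in the definition of $Z_t$.

A *derived formula* is obtained from $G$ by deleting some clauses, doubling others once, and deleting unused qubits. We also allow a functional to be replaced by zero. The set $B$ and the word bad always refer to $G$. Part (i) of the next lemma is the local lemma induction of [4].

LEMMA 6.2. *Let $J$ be a derived formula.*

(i) *If the clause $c$ is not bad, then $D(J)\ge(1-128p)D(J-c)$.*

(ii) *For a set $Q$ of qubits, the span of all contractions of $V(J)$ over $Q$ has dimension at most $2^{-|Q|+|Q|/k}\,4^{|Q\cap B|}D(J)$.*

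PROOF. We prove (i) by induction on the number of clauses. The clause $c$ has at most two qubits in $B$ and at least $k-3$ outside $B$. Let $J'$ be $J$ without the clauses that meet $c\setminus B$. There are at most $k\Delta$ of these, and none is bad. By induction,
$$D(J-c)\ge(1-128p)^{k\Delta}D(J')\ge D(J')/2.$$
The qubits of $c\setminus B$ are unconstrained in $J'$, and the condition $c$ is implied by the vanishing of at most eight functionals on them. So $c$ has rank at most $64pD(J')$ on $V(J')$. On the subspace $V(J-c)$ its rank is therefore at most $128pD(J-c)$.

For (ii), let $J'$ be $J$ without the clauses that meet $Q\setminus B$. By (i), $D(J')\le2^{|Q|/k}D(J)$. The contractions of $V(J')$ over $Q\setminus B$ span a space of dimension $2^{-|Q\setminus B|}D(J')$. Contracting each further qubit at most doubles the dimension. $\square$

COROLLARY 6.3. *Property* (C) *holds in case* (b).

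PROOF. On $\mathcal E$ the bad clauses are satisfiable, so Lemma 6.2(i) gives $D(G)\ge1$.

Let $B'$ be the union of the clusters that contain a bad clause of $A$. Let $G_0$ be $G-A$ without the qubits of $B'$ and the clauses that meet them. Then $D(G-A)\le2^{|B'|}D(G_0)$. Restoring $B'$ with all its bad clauses does not decrease the dimension. Each of the remaining clauses costs at most a factor 2. Hence
$$\log_2\frac{D(G-A)}{D(G)}\le|A|+\sum_{u\in B'}(1+d_E(u)).$$
The set $B'$ consists of at most $\eta n$ clusters. By Lemma 6.1 with $R=0$, the size of the cluster of a random qubit is tight. The degrees are uniformly integrable. So for small $\eta$ the right-hand side is at most $\varepsilon n$, for all $A$ at once, with probability at least $1-\varepsilon-o(1)$. $\square$

We turn to locality. Fix $t<1$ and $R$, and suppose that $G_{R+3}$ is a tree. Let $G'$ be $G$ without some clauses at $v$, and let $a\ni v$ be a clause of $G'$. Root the neighborhood in $G'$ at $a$, which has depth 0. Every other clause will be doubled, if at all, at its parent qubit.

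For a clause $b$ of depth less than $R$, let $\mathcal J_b$ be the set of derived formulas with the following two properties:

- They contain $b$, doubled unless $b=a$, together with its descendants down to depth $R+1$ in their original form.
- No other clause meets the qubits of $b$ or of its descendants of depth at most $R$. (A doubled clause no longer includes its parent qubit.)

In what follows, $T$ runs over the subtrees of clauses with root $b$ whose clauses all have depth less than $R$. For $J\in\mathcal J_b$, let $J^T$ be obtained by deleting $T$ and its qubits and doubling the adjacent clauses.

For a descendant $b'$ lying $\ell\ge1$ levels below $b$, put
$$w(b,b')=(8p)^\ell\,4^{|Q\cap B|}.$$
Here $Q$ is the set of child qubits of the $\ell$ clauses on the path from $b$ to $b'$, with $b$ excluded. Note that $w$ is multiplicative along paths.

LEMMA 6.4. *There are numbers $c_T\ge0$, depending only on $t$ and on the clauses of $T$, such that for every $J\in\mathcal J_b$ the weights $P_J(T)=c_TZ_t(J^T)/Z_t(J)$ satisfy*
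$$1-\sum_{\operatorname{depth}b'=R}w(b,b')\le\sum_TP_J(T)\le1,\qquad\sum_{T\ni b'}P_J(T)\le w(b,b').$$

PROOF. First fix the set of kept clauses, and let all solution spaces refer to it. We construct a branching process whose states consist of a subtree $T$ and a vector space $K$. Initially $T=\{b\}$ and $K=V(J)$.

In a given state, take the first kept clause $c$ adjacent to $T$ that has not been tested. Pass to the two states
$$(T,\ K\cap\ker c^*)\qquad\text{and}\qquad(T\cup c,\ c^*K).$$
Their dimensions add up to $\dim K$. A branch is *stopped* when a clause of depth $R$ joins $T$. Otherwise it is *complete* when no clause remains to be tested. The maps $c^*$ act on disjoint sets of qubits, so they commute.

Each subtree $T$ whose clauses other than $b$ are kept occurs at the end of exactly one complete branch. Let $E_T$ be the solution space of $T$ on its own qubits, and let $\Gamma_T$ be the product of the $c^*$ over $c\in T\setminus b$. We claim that the final space on this branch is
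$$K=\Gamma_T(E_T)\otimes V(J^T).\tag{6.1}$$
Indeed, $K\subset\Gamma_TV(J)$, so its first tensor factor lies in $\Gamma_T(E_T)$. It is annihilated by the doubled adjacent clauses, because of the tests, and by all clauses disjoint from $T$. This gives one inclusion. Conversely, $E_T\otimes V(J^T)$ is contained in $V(J)$, and its successive images lie in every kernel taken along the branch. This gives the other.

Now fix a descendant $b'$. For a state $(T,K)$, let $\Gamma$ be the product of the $c^*$ over those clauses on the path to $b'$ that are not yet in $T$. Let $r=\dim\Gamma K$. This is zero if one of those clauses has been tested and left out of $T$.

The values of $r$ at the two successors of a state add up to at most its value at the state. This is clear when the tested clause is on the path. Otherwise it follows from
$$\dim\Gamma K\ge\dim\Gamma(K\cap\ker c^*)+\dim\Gamma c^*K,$$
which is rank–nullity for $c^*$ on $\Gamma K$. (A similar inequality is used in [22].) So the final states with $b'\in T$ have total dimension at most the initial value of $r$.

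Initially $\Gamma$ consists of $2^\ell$ contractions over $Q$, and $|Q|=(k-1)\ell$. By Lemma 6.2(ii), the initial value of $r$ is at most $w(b,b')D(J)$. Summing over $b'$ of depth $R$ bounds the total dimension of the stopped branches.

Finally, average over the kept clauses. The occurrence of $T$ and the first factor in (6.1) depend only on the clauses of $T$. The second factor depends only on the other clauses. This gives the numbers $c_T$ and the stated inequalities. $\square$

PROPOSITION 6.5. *Property* (L) *holds in case* (b).

PROOF. For $J\in\mathcal J_b$ put $\theta(J,b)=Z_t(J^{\{b\}})/Z_t(J)$, and let
$$\omega_b=\max_{J,J'\in\mathcal J_b}\log\frac{\theta(J',b)}{\theta(J,b)}.$$
Let $d_{\max}$ be the largest degree in $G$ of a qubit of $\partial G_{R+2}$. By (2.1),
$$\omega_b\le M:=1+2kd_{\max}\log\frac1{1-t}.$$
For clauses of depth $R$ we define $\omega_b=M$.

Delete the clauses of $T$ one at a time, parents first. This writes $Z_t(J^T)/Z_t(J)$ as a product of factors $\theta(J_{b'},b')$, $b'\in T$, with $J_{b'}\in\mathcal J_{b'}$ and $J_b=J$. So for $J,J'\in\mathcal J_b$,
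$$1\ge\sum_TP_{J'}(T)\ge\frac{\theta(J',b)}{\theta(J,b)}\sum_TP_J(T)\exp\Bigl(-\sum_{b'\in T\setminus b}\omega_{b'}\Bigr).$$

Let $x=\sum_{\operatorname{depth}b'=R}w(b,b')$. If $x\le1/2$, then Jensen's inequality and Lemma 6.4 give
$$\omega_b\le2x+2\sum_{\operatorname{depth}b'<R}w(b,b')\,\omega_{b'}.$$
If $x>1/2$, then $\omega_b\le2Mx$. In both cases
$$\omega_b\le2\sum_{b'}w(b,b')\,\omega_{b'},$$
where the sum is over the descendants of $b$ of depth at most $R$.

We iterate this inequality, starting from $a$. A path from $a$ to depth $R$ is counted once for each set of intermediate stops, with a factor 2 for each step. These factors add up to less than $3^R$. The path is a chain of $R+1$ clauses, so
$$\omega_a\le M(24p)^R\sum_{|\pi|=R+1}4^{\beta(\pi)}.\tag{6.2}$$

By Lemma 6.1, the factor multiplying $M$ has expectation $O((24/33)^R)$ on $\mathcal E$. The Poisson tail bound shows that $d_{\max}\le R^2$ with probability tending to 1, as $n\to\infty$ and then $R\to\infty$. So the right-hand side of (6.2) tends to zero in probability. It does not depend on the choice of $G'$ or $a$.

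The same bound holds if $g_a$ is replaced by zero. Denoting the resulting formula by $G'_0$, we have
$$\frac{Z_t(G')}{Z_t(G'-a)}=\frac{\theta(G_0',a)}{\theta(G',a)}.$$
Both $G'$ and its restriction to $G_{R+2}$ belong to $\mathcal J_a$, and likewise for $G'_0$. Hence restriction to $G_{R+2}$ changes the logarithm of this ratio by at most twice the bound (6.2). Telescoping over the clauses at $v$ gives (L). $\square$

Together with Corollary 6.3 and Proposition 3.2, this proves Theorem 3.1 in case (b).

**7. Sunflowers, hard-core gases and dimers.** Several earlier computations appear as special cases or truncations of the present one.

For $d$ clauses that share a single qubit, put $q=2^{1-k}$. Remark 2.3 gives the relative dimension
$$(1-q)^d\Bigl(1+\frac{dq}{2(1-q)}\Bigr).$$
This is the sunflower formula of Bravyi, Moore and Russell [6].

In $2^{-n}\chi(G,\varnothing)$, the terms with a qubit of degree two vanish. The terms in which the clauses of $F$ are disjoint add up to the hard-core partition function at fugacity $-2^{-k}$. This is the quantum Shearer bound of [23]. The remaining terms, which that bound omits, have at least three clauses meeting in one qubit.

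Finally, in the variable $\sigma=1/\lambda-1$, the recursion at $t=1$ reads
$$\frac1\sigma=1+\sum_a\frac1{\prod_{w}(1+\sigma_{a,w})-1}.$$
If only the linear terms of each product are retained, it becomes the cavity recursion for dimer coverings. Such coverings were counted in [21] in order to estimate the ground state entropy.
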